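# Maximal asymptotic entanglement for all spin states in quantum walks from delocalized initial states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which initial spin states of a one-dimensional discrete time quantum walk become maximally entangled with the position at long times. Orthey and Amorim found that delocalization enlarges this set from two points to a circle of the Bloch sphere, in the limit of infinite width. We obtain the whole sphere, exactly and at finite width, with time-independent coins and ballistic spreading. For any coin without zero entries and any finitely supported position state, this can be achieved by changing the coin at finitely many sites if and only if the state occupies at least two sites. A local state never gives more than a circle, and a walk without defects always gives exactly two points. We find a closed-form solution with two defects and three occupied sites. We also show that one reflecting site brings every spin state of a Gaussian or rectangular packet of dispersion $\sigma_0$ within $O(\sigma_0^{-2})$ of maximal entanglement.

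## 1 Introduction

A quantum walk (QW) moves a qubit along a lattice by alternating a coin operation with a spin-dependent displacement [1]. It spreads ballistically and entangles the spin with the position. One would like the resulting entanglement to be maximal whatever the initial spin is.

With the same coin at every site and time, the long-time entanglement depends on the initial state [2]. Orthey and Amorim [3] compared local, Gaussian and rectangular states for the Hadamard walk, and also treated the Fourier walk. Two spin states reach maximal entanglement from a local state, and a great circle of them does so in the limit of infinite dispersion. General coins were studied in [4,5].

Independence of the initial spin has been obtained by making the evolution time dependent. Random coins achieve it, at the cost of ballistic spreading [6]. Designed coin sequences achieve it at a prescribed step [7], and random step lengths have also been used [8].

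Less is known for time-independent walks. Static disorder is a poor entangler [9], although simulations find high entanglement for aperiodic patterns that fill the lattice [10]. Reflecting sites were studied in [11,12]. The closest results concern phase defects and local states. One defect gives maximal entanglement with ballistic spreading for a selected spin state [13], and two defects give mean entanglement gains of up to about 13% [14]. To our knowledge, no time-independent ballistic walk has been shown to entangle every spin state maximally.

We prove that finitely many static defects can do this for every finitely supported delocalized state, and for no local state. Section 2 expresses the asymptotic spin through the velocity and the quasi-energy of the walker. Section 3 treats local states, delocalized states and two explicit examples. Section 4 concludes. The Appendix carries the results over to the Fourier coin and all other coins without zero entries.

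## 2 Mathematical formalism

The space $\mathcal H_C\otimes\mathcal H_P$ has the basis $|\uparrow,j\rangle,|\downarrow,j\rangle$, $j\in\mathbb Z$, with amplitudes $a(j),b(j)$. The initial state is
$$|\Psi(0)\rangle=|\chi\rangle\otimes|g\rangle,\qquad |g\rangle=\sum_j g_j|j\rangle,\qquad \sum_j|g_j|^2=1 .$$
It is *local* if only one $g_j$ is nonzero, and *delocalized* otherwise. One step of the walk is
$$U=S\sum_j C_j\otimes|j\rangle\langle j|,\qquad S|\uparrow,j\rangle=|\uparrow,j+1\rangle,\quad S|\downarrow,j\rangle=|\downarrow,j-1\rangle .$$
The coins $C_j\in U(2)$ equal a fixed bulk coin, except at finitely many sites called *defects*. The bulk coin has no zero entry. By the Appendix we may take it to be $C(c)$, where
$$C(x)=\begin{pmatrix}x&\sqrt{1-x^2}\\ \sqrt{1-x^2}&-x\end{pmatrix},\qquad 0<c<1,\quad s=\sqrt{1-c^2}.$$
The Hadamard coin has $c=s=1/\sqrt2$. A *mirror* is a coin with zero diagonal, such as $C(0)=\sigma_x$.

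Let $\mathbf r(t)=\langle\Psi(t)|\boldsymbol\sigma|\Psi(t)\rangle$. The entanglement is $S_E=h\big((1+|\mathbf r|)/2\big)\ge1-|\mathbf r|^2$, with $h$ the binary entropy. We call $\chi$ *maximal* if $S_E(t)\to1$, that is, if $\mathbf r(t)\to0$. The limits of $\mathbf r$ and $S_E$ are written $\overline{\mathbf r}$ and $\overline S_E$. For an operator $A$ we write $A_g=\langle g|A|g\rangle$ and $A_{[j]}=\langle j|A|j\rangle$. Both are $2\times2$ spin matrices.

### 2.1 Walk without defects

In momentum space the homogeneous walk is
$$U_0(k)=e^{-ik\sigma_z}C(c)=-i\sin\omega+\cos\omega\;\mathbf n\cdot\boldsymbol\sigma,\qquad \mathbf n=\frac{\cos k\,\mathbf e_1+s\sin k\,\mathbf e_2}{\cos\omega}. \tag{1}$$
Here $\omega=\arcsin(c\sin k)$, and we use the orthonormal frame $\mathbf e_1=(s,0,c)$, $\mathbf e_2=(0,1,0)$, $\mathbf e_3=(c,0,-s)$.

The eigenvalues are $e^{-iE}$ with $E=\omega$ and $E=\pi-\omega$. They fill the bands $|\cos E|\ge s$. The eigenvectors have Bloch vectors $\pm\mathbf n$ and group velocities $v=\pm c\cos k/\cos\omega$, so
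$$\pm\mathbf n=\frac vc\,\mathbf e_1+\frac sc\tan E\;\mathbf e_2,\qquad |v|=u(E):=\sqrt{1-\frac{s^2}{\cos^2E}} . \tag{2}$$
We set $u=0$ outside the bands.

The interband terms in $\mathbf r(t)$ contain $e^{\pm2i\omega t}$ and vanish as $t\to\infty$ by the Riemann–Lebesgue lemma. What remains is the known formula [2,5]
$$\overline{\mathbf r}=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,|\tilde g(k)|^2\,\mathbf n\mathbf n^{T}\,\mathbf r(0),\qquad \tilde g(k)=\sum_je^{-ikj}g_j .$$
The matrix acting on $\mathbf r(0)$ has trace one and annihilates $\mathbf e_3$. It is positive definite on the plane of $\mathbf e_1,\mathbf e_2$, because a nonzero vector of this plane is orthogonal to $\mathbf n(k)$ for only finitely many $k$. Its largest eigenvalue is at least $1/2$. This proves the following.

**Proposition 1.** *Without defects, for every normalized $g$, exactly two spin states are maximal, namely $\mathbf r(0)=\pm\mathbf e_3$. Some spin state has $\overline S_E\le h(3/4)\approx0.811$.*

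The circle of [3] is therefore a limiting set, and no choice of $g$ alone can give the whole sphere.

### 2.2 Walk with defects

We use three published facts, valid for any finite set of defects.

- The wave operator $W=\text{s-}\lim_{t\to\infty}U^{-t}U_0^t$ exists and is an isometry onto the absolutely continuous subspace of $U$ [15].
- $U$ has no singular continuous spectrum [16].
- The position divided by $t$ converges in law to the spectral distribution of $V=WV_0W^\dagger$ in the state $\Psi(0)$, where $V_0$ multiplies each plane wave by its velocity $v$ [15].

From now on $f(E)$ also denotes the corresponding function of $U=e^{-iE}$. Let $P_R$ and $P_L$ be the spectral projectors for $V>0$ and $V<0$. They commute with $U$, and $V=u(E)(P_R-P_L)$.

**Lemma 1.** *If $\Psi(0)$ is orthogonal to the bound states, then $\mathbf r(t)$ converges to*
$$\overline{\mathbf r}=\frac{\langle V\rangle}{c}\,\mathbf e_1+\frac sc\langle\tan E\rangle\,\mathbf e_2 . \tag{3}$$
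*In particular $\overline r_z=\langle V\rangle$.*

*Proof.* We have $\|U^t\Psi(0)-U_0^tW^\dagger\Psi(0)\|\to0$. As above, $\overline{\mathbf r}$ is then the mean of $\pm\mathbf n$ in the state $W^\dagger\Psi(0)$. Now use (2) and $UW=WU_0$. ∎

We also need stationary scattering theory, as applied to QW in [17]. Call the pair $|\uparrow,j+1\rangle,|\downarrow,j\rangle$ *link* $j$. For a solution of $U\phi=e^{-iE}\phi$, not necessarily normalizable, define the link vector
$$x_j=(q_j,p_j)^T=\big(e^{-iE}a(j+1),\,b(j)\big)^T .$$
Unitarity of the coins shows that the current
$$J=x_j^\dagger\sigma_zx_j=\phi(j)^\dagger\mathcal J_j\,\phi(j),\qquad \mathcal J_j=C_j^\dagger|\uparrow\rangle\langle\uparrow|C_j-|\downarrow\rangle\langle\downarrow|, \tag{4}$$
does not depend on $j$. A plane wave with a unit spinor has $J=v$. At an energy in the open bands there are two plane waves, with opposite velocities. Their cross term in $J$ vanishes, since it would otherwise oscillate with $j$.

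Unless $C_j$ is a mirror, $x_{j-1}$ and $x_j$ determine each other. For $C_j=C(c_j)$ with $c_j>0$,
$$x_j=e^{\gamma_j\sigma_x}\begin{pmatrix}e^{iE}&0\\0&-e^{-iE}\end{pmatrix}x_{j-1},\qquad \tanh\gamma_j=s_j:=\sqrt{1-c_j^2}. \tag{5}$$
This is a form of the Szegő recursion [18].

A mirror at site $m$ makes the links $j\ge m$ and the links $j<m$ separately invariant. A state in the first subspace cannot escape to the left, so $P_L=0$ there. Likewise $P_R=0$ on the second.

**Lemma 2.** *Suppose there is at most one mirror. For $E$ in the open bands and $d\in\{R,L\}$, there is a unique solution $\phi^d_E$ whose only outgoing part is a given unit-current plane wave on side $d$. For finitely supported $\Psi$ and bounded $f$,*
$$\langle\Psi|f(E)P_d|\Psi\rangle=\int_{\rm bands}\frac{dE}{2\pi}\,f(E)\,|\langle\phi_E^d|\Psi\rangle|^2 . \tag{6}$$
*If there is no mirror, $\phi^R_E$ and $\phi^L_E$ have currents $T(E)$ and $-T(E)$, with $T(E)>0$.*

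*Proof.* The solutions form a two-dimensional space. By current conservation, the pair of incoming amplitudes and the pair of outgoing amplitudes have the same norm. A solution with no outgoing part thus vanishes far away on both sides, and hence everywhere. So the outgoing amplitudes parametrize the solutions, smoothly in $E$, and the map from outgoing to incoming amplitudes is unitary.

The two off-diagonal entries of this unitary have the same squared modulus $T$, which gives the stated currents. Without mirrors $T>0$, since otherwise $\phi^R_E$ would vanish on the far left and hence everywhere.

Now superpose the $\phi_E^d$ with a smooth amplitude compactly supported in the open bands. By nonstationary phase, the incoming parts and the part on the defects tend to zero in norm as $t\to\infty$. The superposition is therefore $W$ applied to the corresponding free packet. Thus $\langle\phi_E^d|\Psi\rangle$ is the plane-wave amplitude of $W^\dagger\Psi$, and (6) is Parseval's identity. ∎

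Call a walk *admissible* if $C_j=C(c_j)$ with $|c_j|\le c$ for all $j$, and at most one $c_j$ is zero.

**Lemma 3.** *An admissible walk has no bound states. If $g$ is real, then $V_g$ is real symmetric and $(\tan E)_g$ is a real multiple of $\sigma_y$.*

*Proof.* Write
$$U=FR,\qquad F=S\sigma_x,\qquad R=\bigoplus_j\begin{pmatrix}s_j&-c_j\\c_j&s_j\end{pmatrix}. \tag{7}$$
The operator $F$ exchanges the two states of each link, so its spectrum is $\{\pm1\}$. The spectrum of $U$ lies within $\|U-F\|=\max_j\sqrt{2-2s_j}$ of $\pm1$. On the spectrum, therefore,
$$|\cos E|\ge\min_js_j\ge s. \tag{8}$$
For such $E$ the bulk matrix in (5) has unimodular eigenvalues. A normalizable solution must then vanish far away on both sides. With at most one mirror, it vanishes everywhere.

Since $U$ is real, so is $V$, which by Lemma 1 is the weak limit of $U^{-t}\sigma_zU^t$. Complex conjugation sends $E$ to $-E$, so the Hermitian operator $\tan E$ is purely imaginary. ∎

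By (3), every spin state of an admissible walk is maximal exactly when
$$V_g=0\qquad\text{and}\qquad(\tan E)_g=0 . \tag{9}$$

## 3 Results

### 3.1 Local state

The following obstruction allows arbitrary defects, including those that create bound states.

**Theorem 1.** *For a local state and any finite set of $U(2)$ defects, the maximal spin states lie on a single circle of the Bloch sphere.*

*Proof.* Let the occupied site be $0$. We first show that a maximal $\chi$ satisfies $\langle\chi|V_{[0]}|\chi\rangle=0$.

Split $\Psi(0)$ into its bound and absolutely continuous parts. The first has a precompact orbit and the second tends weakly to zero, so their cross terms in $r_z(t)$ vanish in the limit. The time average of the bound contribution is a sum of expectations of $\sigma_z$ in eigenvectors. Each equals $\sum_jx_j^\dagger\sigma_zx_j$, which is zero because the current is both constant and summable. By Lemma 1 the time average of $r_z(t)$ is $\langle V\rangle$, which proves the claim.

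If $V_{[0]}\ne0$, this condition confines $\mathbf r(0)$ to a plane or has no solution. It remains to consider $V_{[0]}=0$. Without mirrors this cannot happen, since (4) and (6) give the Landauer-type identity
$$\operatorname{Tr}\big(V_{[0]}\mathcal J_0\big)=2\int_{\rm bands}\frac{dE}{2\pi}\,u(E)\,T(E)>0 .$$

If there is a mirror, each of $|\uparrow,0\rangle$ and $|\downarrow,0\rangle$ lies in an invariant subspace on which $V$ is semidefinite. Then $V_{[0]}=0$ puts both vectors in $\ker V$, the closed span of the bound states. The evolution of every $\chi$ is almost periodic and returns arbitrarily close to the initial product state. No spin state is maximal in this case. ∎

A full circle does occur, as we show in Sect. 3.3.

### 3.2 Delocalized states

Our main result is that the obstruction disappears as soon as a second site is occupied.

**Theorem 2.** *Let $g$ be any delocalized state supported within $N$ consecutive sites. There is a set of at most $6N+25$ time-independent defects such that*
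$$\lim_{t\to\infty}S_E(t)=1\qquad\text{for every initial spin state }\chi .$$
*The walk has no bound states. For every $\chi$, the position variance divided by $t^2$ tends to a positive limit.*

We solve the second equation of (9) with the coins inside the support of $g$. We then enclose the support in a weakly leaking cavity, and solve the first equation by steering each cavity mode to the left or to the right.

*Proof.* Multiplying the sites of the support by phases is a unitary on $\mathcal H_P$ alone, so it preserves entanglement. Conjugating $U$ by it changes the coins only on the support and its neighbors. We may therefore assume $g_j\ge0$, and we construct an admissible walk without mirrors. Let $l<m$ be the extreme occupied sites. After a translation, $l=2$ and $m\le N+1$.

**Step 1: the quasi-energy condition.** Put $\tau_j=c_j/(1+s_j)$ and $K=\bigoplus_j(-i\tau_j\sigma_y)$. Then $R=(1+K)(1-K)^{-1}$ in (7). The operator $M=FK$ has norm less than one and acts as
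$$M|\uparrow,j\rangle=\tau_j|\uparrow,j+1\rangle,\qquad M|\downarrow,j\rangle=-\tau_j|\downarrow,j-1\rangle .$$
From $U-i=(F-i)(1+iM)(1-K)^{-1}$ we get
$$(U-i)^{-1}=\tfrac12(1-K)(1+iM)^{-1}(F+i).$$
The entrywise imaginary part of the left side is $(1+U^2)^{-1}=(1+i\tan E)/2$. Hence
$$1+i\tan E=(1-K)(1+M^2)^{-1}(1-MF). \tag{10}$$

Write $(\tan E)_g=Q\sigma_y$. Then $Q$ is the element of (10) between $\langle\uparrow,g|$ and $|\downarrow,g\rangle$. Expand it in powers of $M$. Since $M$ moves each spin component in one direction only, a term that leaves $[l,m]$ never returns. So $Q$ is a polynomial in $\tau_l,\dots,\tau_m$, independent of all other coins, and
$$Q=\sum_{j=l}^m\tau_j\,(g_j^2-g_{j-1}g_{j+1})+O(|\tau|^2).$$

The coefficients of $\tau_l$ and $\tau_m$ are $g_l^2>0$ and $g_m^2>0$. The kernel of the linear part thus contains a vector with no zero component and with $\tau_l<0<\tau_m$. By the implicit function theorem, a curve of zeros of $Q$ is tangent to this vector. A point of the curve near the origin gives
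$$Q=0,\qquad 0<|c_j|<c\quad(l\le j\le m),\qquad c_l<0<c_m .$$
We fix these coins. The second equation of (9) now holds for every admissible choice of the remaining ones.

**Step 2: three independent matrices.** Let $G_t=(\cos2tE)_g$, the symmetric part of the real matrix $(U^{2t})_g$. It depends only on the coins in $[l-t,m+t]$.

For $t\ge1$, only one contributing path of $2t$ steps reaches $m+t$. It runs straight from $m$ to $m+t$ and back. The same holds on the left. The coins at $m+t$ and $l-t$ therefore enter $G_t$ only through
$$g_m^2\,s_{m+t}\prod_{i=1}^{t-1}(-c_{m+i}^2)\begin{pmatrix}0&c_m/2\\c_m/2&s_m\end{pmatrix}
+g_l^2\,s_{l-t}\prod_{i=1}^{t-1}(-c_{l-i}^2)\begin{pmatrix}s_l&-c_l/2\\-c_l/2&0\end{pmatrix}.$$
The traceless parts of the two matrices are $(c_m\sigma_x-s_m\sigma_z)/2$ and $-(c_l\sigma_x-s_l\sigma_z)/2$. They are linearly independent because $c_l<0<c_m$.

Choose $c_{l-1},c_{m+1}\in(0,c)$ so that the traceless part of $G_1$ is nonzero. As $c_{l-2},c_{m+2}$ vary in $(0,c)$, the traceless part of $G_2$ covers an open set of the plane. We fix them so that $G_0=1$, $G_1$ and $G_2$ span the space $\mathrm{Sym}_2$ of real symmetric $2\times2$ matrices.

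**Step 3: the cavity.** Put $L=m+3$. The coins at $0\le j<L$ are now fixed. Set $c_{-j}=c_j$ for these sites, and $c_{\pm L}=\varepsilon$ with $0<\varepsilon<c$.

At the sites $L+1,\dots,3L$ use coins with positive $c_j$ and parameters $\gamma\in\mathbb R^{2L}$, as in (5). At the reflected sites use parameters $\gamma^*$. All these parameters exceed the bulk value $\operatorname{artanh}s$, so the walk is admissible. It has at most $6L+1\le6N+25$ defects.

At $\varepsilon=0$ the links $-L,\dots,L-1$ form a closed cavity of dimension $4L$, which contains the initial state. The left wall imposes $q_{-L}=p_{-L}$, and this link determines an eigenvector. The cavity spectrum is therefore simple, and every eigenvector overlaps $|\downarrow,-L\rangle$.

The argument for (8) places the cavity spectrum in the open bands. The spectrum is invariant under $E\to-E$, by complex conjugation, and under $E\to E+\pi$, by multiplication with $(-1)^j$. Each band thus holds $2L$ simple eigenvalues. This number is even, so $E=0$ is not among them. The cavity energies are
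$$\pm E_n,\quad\pi\pm E_n,\qquad 0<E_1<\dots<E_L<E_0:=\arcsin c .$$
Let $\Pi_n\in\mathrm{Sym}_2$ be the compression to $g$ of the projector onto the four modes belonging to $E_n$. Since $G_t=\sum_n\cos(2tE_n)\Pi_n$ for $t=0,1,2$, the $\Pi_n$ span $\mathrm{Sym}_2$.

The unitary
$$\Theta=\sigma_y\otimes\sum_j(-1)^j|-j\rangle\langle j|$$
maps the walk with coins $c_j$ to the walk with coins $c_{-j}$. It is a symmetry of the cavity, so each cavity mode $\psi$ satisfies
$$|\langle\uparrow,L|\psi\rangle|=|\langle\downarrow,-L|\psi\rangle|\ne0 . \tag{11}$$

**Step 4: escape probabilities.** Let $w$ be the solution on the links $j\ge L$ that equals the unit-current incoming wave on the far right. It depends only on $E$ and $\gamma$. Define the continuous function
$$\Lambda_\varepsilon(E,\gamma)=\big|q_L(w)-\sqrt{1-\varepsilon^2}\,p_L(w)\big|^2 .$$
We have $\Lambda_0>0$, because $w$ carries a nonzero current. The same two operations as in Step 3 show that $\Lambda_0$ is invariant under $E\to-E$ and $E\to E+\pi$.

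On the links $j\ge L$, the solution $\phi_E^L$ equals $\sqrt T\,w$ up to a phase. The coin at $L$ gives $q_L=\varepsilon a(L)+\sqrt{1-\varepsilon^2}\,p_L$. Together with the reflected argument, this yields
$$\varepsilon^2|\langle\uparrow,L|\phi_E^L\rangle|^2=T\Lambda_\varepsilon(E,\gamma),\qquad
\varepsilon^2|\langle\downarrow,-L|\phi_E^R\rangle|^2=T\Lambda_\varepsilon(E,\gamma^*).$$
Eliminate $T$ and apply (6). For every continuous $f$ compactly supported in the open bands,
$$\langle\uparrow,L|f(E)\Lambda_\varepsilon(E,\gamma^*)(1-P_R)|\uparrow,L\rangle
=\langle\downarrow,-L|f(E)\Lambda_\varepsilon(E,\gamma)P_R|\downarrow,-L\rangle . \tag{12}$$

Take any sequence with $\varepsilon\to0$ along which $\gamma$ converges. Then $U$ converges in norm, and so do $u(E)$ and the functions of $U$ in (12). Any weak limit point of $P_R$ commutes with the limiting walk. Since the cavity spectrum is simple, its compression to the cavity is diagonal in the modes, with entries $\beta_\psi$.

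Choose $f$ to isolate one mode. Then (11) and (12) give
$$\Lambda_0(E_n,\gamma^*)(1-\beta_\psi)=\Lambda_0(E_n,\gamma)\,\beta_\psi .$$
This is the familiar rule that a narrow resonance decays in proportion to its partial widths. It fixes $\beta_\psi$ independently of the subsequence. As $V=u(E)(2P_R-1)$, we obtain, uniformly for $\gamma$ in compact sets,
$$\lim_{\varepsilon\to0}V_g=\Phi(\gamma):=\sum_{n=1}^Lu(E_n)\,
\frac{\Lambda_0(E_n,\gamma^*)-\Lambda_0(E_n,\gamma)}{\Lambda_0(E_n,\gamma^*)+\Lambda_0(E_n,\gamma)}\,\Pi_n . \tag{13}$$

**Step 5: the modes can be steered independently.** We claim that the $L\times2L$ matrix $\partial\log\Lambda_0(E_n,\gamma)/\partial\gamma_j$ has rank $L$ when all $\gamma_j$ take the bulk value.

Let $y$ solve (5) with $y_L=(1,1)^T$, and let $w_j$ be the link vectors of $w$. The matrices in (5) preserve the form $\sigma_z$. Hence $\Omega=y_j^\dagger\sigma_zw_j$ is independent of $j$, and $\Lambda_0=|\Omega|^2$. Varying $\gamma_j$ leaves $w_j$ unchanged, while $\partial y_j/\partial\gamma_j=\sigma_xy_j$. Thus
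$$\partial\Omega/\partial\gamma_j=y_j^\dagger\sigma_x\sigma_zw_j .$$

At the bulk value, $w_j=e^{ikj}(q,p)^T$ with $|q|^2-|p|^2=-1$, $k\in(\pi/2,\pi)$ and $c\sin k=\sin E_n$. A second solution is $w'_j=(-1)^j\sigma_x\overline{w_j}$. It has current $+1$, and $w_j'^\dagger\sigma_zw_j=0$.

Write $y=Aw+Bw'$. Since $y$ is nonzero and has zero current, $|A|=|B|\ne0$. Also $\Omega=-\bar A$. The number $w_j^\dagger\sigma_x\sigma_zw_j$ is purely imaginary, so
$$\frac{\partial\log\Lambda_0(E_n,\gamma)}{\partial\gamma_j}=\operatorname{Re}\big(D_nz_n^{\,j}\big),\qquad
D_n=-2\,\frac{\bar B}{\bar A}\,(q^2-p^2)\ne0,\quad z_n=-e^{2ik}.$$
The $z_n$ are distinct points of the open upper unit semicircle. The $2L$ numbers $z_n,\bar z_n$ are thus distinct, and their Vandermonde matrix over the $2L$ consecutive values of $j$ is invertible. No nontrivial real combination of the $L$ rows can vanish, which proves the claim.

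**Step 6: an exact solution.** Fix $\gamma^*$ slightly above the bulk value in every component, so that the rank is still $L$. By (13), $\Phi(\gamma^*)=0$. Since the $\Pi_n$ span $\mathrm{Sym}_2$ and $u(E_n)>0$, the derivative of $\Phi$ at $\gamma^*$ is onto $\mathrm{Sym}_2$. Hence $\Phi$ is a diffeomorphism on a small closed three-dimensional ball centered at $\gamma^*$. Its Brouwer degree at $0$ on this ball is $\pm1$.

For fixed $\varepsilon>0$, the matrix $V_g\in\mathrm{Sym}_2$ is continuous in $\gamma$. Indeed, the integrand in (6) is jointly continuous inside the bands, and the energies with $u\le\delta$ contribute at most $\delta$ in norm.

By the uniform convergence in (13), the map $\gamma\mapsto V_g$ also has degree $\pm1$ for all small $\varepsilon>0$. It therefore has a zero in the ball. Both equations (9) hold there, so every $\chi$ is maximal.

There are no bound states, by Lemma 3. The position divided by $t$ is bounded, so its variance converges to $\langle V^2\rangle-\langle V\rangle^2=\langle u(E)^2\rangle>0$. ∎

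### 3.3 Explicit examples

Theorem 2 is an existence statement. For suitable position states, one or two explicit defects are enough.

**Theorem 3.** *Take $C_0=\sigma_x$, $C_{-1}=C(-c)$ and the bulk coin elsewhere. With $E_0=\arcsin c$, let*
$$|g\rangle=\frac{|-1\rangle+\sqrt\kappa\,|0\rangle+|1\rangle}{\sqrt{2+\kappa}},\qquad
\kappa=\frac{2s^2}{c^2}\left[\frac{2(c-sE_0)}{E_0-sc}-1\right]. \tag{14}$$
*Then $\kappa>0$, and every spin state is maximal. The three amplitudes may be given arbitrary phases. For the Hadamard walk,*
$$\kappa=2\sqrt2\,\frac{4-\pi}{\pi-2}-2\approx0.1268 .$$

*Proof.* The walk is admissible, and $V=\pm u(E)$ on the two sides of the mirror. Both $u(E)$ and $\tan E$ have period $\pi$, so they do not connect even sites with odd sites. The mirror separates $1$ from $-1$. Only the diagonal blocks at the three sites therefore contribute to (9).

Let $U_1$ be the walk with the mirror alone. It commutes with $\Theta$. Our walk is $\Gamma U_1\Gamma$, where $\Gamma=-1$ on the links $j\le-2$ and $\Gamma=1$ on the others. At site $-1$, $\Gamma$ acts as $-\sigma_z$. For any function $f$ of our walk, therefore,
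$$f_{[-1]}=\sigma_xf_{[1]}\sigma_x .$$
The blocks $(\tan E)_{[\pm1]}$ are multiples of $\sigma_y$, so they cancel. The block $(\tan E)_{[0]}$ is both diagonal and a multiple of $\sigma_y$, so it vanishes.

Put $\nu_j=\langle\downarrow,j|u(E)|\downarrow,j\rangle$. Since $|\uparrow,1\rangle=U|\downarrow,0\rangle$, the real symmetric block $u(E)_{[1]}$ has diagonal $(\nu_0,\nu_1)$. Hence
$$V_{[1]}+V_{[-1]}=(\nu_0-\nu_1)\sigma_z,\qquad V_{[0]}=-\nu_0\sigma_z .$$
So (9) holds if $\kappa=1-\nu_1/\nu_0$.

Let $\mu$ be the spectral measure of $|\downarrow,0\rangle$. From $c|\downarrow,1\rangle=(sU-U^\dagger)|\downarrow,0\rangle$ we get
$$\nu_0-\nu_1=\frac{2s}{c^2}\int u(E)\,(\cos2E-s)\,d\mu . \tag{15}$$
Now $\int\cos2E\,d\mu=\operatorname{Re}\langle\downarrow,0|U^2|\downarrow,0\rangle=s$. The integral in (15) is thus the covariance of two strictly increasing functions of $|\cos E|$, and it is positive.

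To find $\mu$, let $(q,p)^T$ be the vector on link $0$ of the unit-current outgoing plane wave. Its $\sigma_z$ product with the link vector of $\phi^R_E$ equals $1$. The mirror makes the two components of that link vector equal, so
$$|\langle\downarrow,0|\phi_E^R\rangle|^2=|q-p|^{-2}.$$
If $(a,b)$ is the unit spinor of the plane wave, then $q-p=[ca+(s-1)b]/\sqrt u$. The spinor $(c,s-1)$ has squared norm $2(1-s)$ and Bloch vector $-\mathbf e_3$, which is orthogonal to $\mathbf n$. Hence $|q-p|^2=(1-s)/u$, and (6) gives
$$d\mu=\frac{u(E)\,dE}{2\pi(1-s)} .$$
Finally,
$$\int_{-E_0}^{E_0}u^2\,dE=2(E_0-sc),\qquad\int_{-E_0}^{E_0}u^2\cos2E\,dE=4s(c-sE_0).$$
Substituting in (15) and dividing by $\nu_0$ gives (14). ∎

For a local state at the mirror, the same calculation gives $\overline{\mathbf r}=-(\nu_0/c)\,r_z(0)\,\mathbf e_1$. The maximal set is exactly the equator, so Theorem 1 is sharp.

For the wide packets of [3], no tuning is needed.

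**Theorem 4.** *Take the single defect $C_0=\sigma_x$. Let $g$ be real and even, with finite or infinite support, and put $\eta=\sum_j(g_{j+1}-g_j)^2+\max_jg_j^2$. Then every spin state has*
$$\overline S_E\ge1-\left(16\eta/c^2\right)^2 .$$
*For Gaussian and rectangular states, $\overline S_E=1-O(\sigma_0^{-2})$ uniformly on the Bloch sphere.*

*Proof.* By (1),
$$U_0(k)^2=1-2c^2\sin^2k-2ic\sin k\,(\cos k\,\mathbf e_1+s\sin k\,\mathbf e_2)\cdot\boldsymbol\sigma .$$
Since $|\tilde g|^2$ is even, the $\mathbf e_1$ term averages to zero. Thus
$$|1-\langle U_0^2\rangle|\le2\int_{-\pi}^{\pi}\frac{dk}{2\pi}|\tilde g|^2\sin^2k\le2\sum_j(g_{j+1}-g_j)^2 .$$
The operator $U^2-U_0^2$ has norm at most $2$ and is supported on $|j|\le2$. So $|1-\langle U^2\rangle|\le10\eta$, which gives
$$\langle\sin^2E\rangle\le5\eta,\qquad|\langle\sin E\cos E\rangle|\le5\eta .$$

On the bands, $\tan E=\sin E\cos E+\sin^2E\tan E$ and $|\tan E|\le c/s$. The $\mathbf e_2$ component of (3) is therefore at most $5\eta(1+s/c)$ in modulus.

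Also $0\le1-u/c\le\sin^2E/c^2$ on the bands, and $|\langle P_R-P_L\rangle|\le g_0^2$ because $g$ is even. The $\mathbf e_1$ component is therefore at most $\eta(1+5/c^2)$ in modulus.

Adding the two bounds gives $|\overline{\mathbf r}|\le16\eta/c^2$. Gaussian and rectangular states both have $\eta=O(1/\sigma_0)$. ∎

## 4 Conclusion

We have determined how large the set of maximal spin states can be in a time-independent QW with finitely many defects.

| Position state | No defects | Best finite set of defects |
|---|---|---|
| Local | two points | a circle |
| Delocalized, finite support | two points | the whole Bloch sphere |

In [3], delocalization produces a circle in the limit of infinite width. With static defects, any two occupied sites already give the whole sphere, and the spreading stays ballistic. The defects depend on the position state and on the bulk coin, but not on the spin.

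Theorem 2 gives no bound on the convergence time, and its cavity may empty slowly. It covers rectangular states and Gaussians truncated at any finite distance. For untruncated Gaussians we have proved the uniform estimate of Theorem 4, but not exact maximality.

## Appendix: Fourier walk and other coins

Let the bulk coin be any element of $U(2)$ without zero entries. Diagonal unitaries can make its first row and first column positive, and unitarity then fixes the last entry. It therefore equals $D_1C(c)D_2$ with $D_1,D_2$ diagonal and $0<c<1$.

Write every coin as $C_j=D_1C_j'D_2$, and let $U'$ be the walk with coins $C'_j$. Put $D_2D_1=e^{i\delta}e^{i\vartheta\sigma_z}$ and $G=\sum_je^{i\vartheta j}|j\rangle\langle j|$. Diagonal spin matrices commute with $S$, and $GSG^\dagger=Se^{i\vartheta\sigma_z}$. Hence
$$U=e^{i\delta}\,(D_2^\dagger\otimes G)\,U'\,(D_2^\dagger\otimes G)^\dagger .$$
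This product unitary preserves entanglement, rotates the Bloch sphere and changes only the phases of $g$.

Theorems 1 and 2 therefore hold as stated, and Proposition 1 holds with $\mathbf e_3$ rotated. Theorem 3 holds with the same $g$ and the transformed defects. Theorem 4 holds with the transformed mirror, for the position states $e^{i\vartheta j}g_j$.

For the Fourier coin, $c=1/\sqrt2$, $D_1=D_2=\operatorname{diag}(1,i)$ and $\vartheta=-\pi/2$. The two defects of Theorem 3 become
$$C_0=i\sigma_x,\qquad C_{-1}=\frac1{\sqrt2}\begin{pmatrix}-1&i\\i&-1\end{pmatrix},$$
and $\kappa$ has its Hadamard value.

## References

1. Kempe, J.: Quantum random walks: an introductory overview. Contemp. Phys. **44**, 307 (2003).
2. Abal, G., Siri, R., Romanelli, A., Donangelo, R.: Quantum walk on the line: entanglement and nonlocal initial conditions. Phys. Rev. A **73**, 042302 (2006); erratum, 069905.
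3. Orthey Jr., A.C., Amorim, E.P.M.: Asymptotic entanglement in quantum walks from delocalized initial states. arXiv:1703.02603.
4. Orthey Jr., A.C., Amorim, E.P.M.: Connecting velocity and entanglement in quantum walks. arXiv:1807.01361.
5. Annabestani, M.: Asymptotic reduced density matrix of discrete-time quantum walks. arXiv:1909.09214.
6. Vieira, R., Amorim, E.P.M., Rigolin, G.: Dynamically disordered quantum walk as a maximal entanglement generator. Phys. Rev. Lett. **111**, 180503 (2013).
7. Fang, X.-X., An, K., Zhang, B.-T., Sanders, B.C., Lu, H.: Maximal coin-position entanglement generation in a quantum walk for the third step and beyond regardless of the initial state. arXiv:2209.01727.
8. Naves, C.B., Pires, M.A., Soares-Pinto, D.O., Duarte Queirós, S.M.: Enhancing entanglement with the generalized elephant quantum walk from localized and delocalized states. arXiv:2203.17046.
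9. Vieira, R., Amorim, E.P.M., Rigolin, G.: Entangling power of disordered quantum walks. Phys. Rev. A **89**, 042307 (2014).
10. Liu, T.-T., et al.: The entanglement of deterministic aperiodic quantum walks. Chin. Phys. B **27**, 120305 (2018). See also Buarque, A.R.C., Dias, W.S., arXiv:1812.03003.
11. Ghizoni, H.S., Amorim, E.P.M.: Trojan quantum walks. arXiv:1809.07462.
12. Dantas, P.G.M., Vieira, R., Amorim, E.P.M.: Stiffness in confined quantum walks. arXiv:2611.17272.
13. Zhang, R., et al.: Maximal coin-walker entanglement in a ballistic quantum walk. arXiv:2202.09624.
14. Barbosa, P.J. de L., Vieira, R., Amorim, E.P.M.: Enhancing ballistic spreading and coin-position entanglement in quantum walks with symmetric phase defects. arXiv:2612.35956.
15. Suzuki, A.: Asymptotic velocity of a position-dependent quantum walk. Quantum Inf. Process. **15**, 103 (2016); arXiv:1507.08562.
16. Richard, S., Suzuki, A., Tiedra de Aldecoa, R.: Quantum walks with an anisotropic coin I: spectral theory. Lett. Math. Phys. **108**, 331 (2018); arXiv:1703.03488, Theorem 2.4.
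17. Feldman, E., Hillery, M.: Scattering theory and discrete-time quantum walks. arXiv:quant-ph/0312062. See also Komatsu, T., Konno, N., Morioka, H., Segawa, E., arXiv:1912.11555.
18. Cantero, M.J., Grünbaum, F.A., Moral, L., Velázquez, L.: Matrix-valued Szegő polynomials and quantum random walks. Commun. Pure Appl. Math. **63**, 464 (2010).
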